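\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[a4paper,margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\O}{\mathrm{O}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bi}{\bm{i}}
\newcommand{\bj}{\bm{j}}
\newcommand{\bk}{\bm{k}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\title{Exact ADHM data for clusters of skyrmions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cork and Halcrow build configuration spaces of skyrmions by numerically projecting block-diagonal test data onto the space of ADHM data. We replace the projection by a linear equation and a convex minimisation. Under an explicit condition on the clusters, we prove that the result is a unique non-singular instanton with the axial symmetries and Finkelstein--Rubinstein signs of the test data. We then solve their main example, the two-cube model of Beryllium-8, in closed form. The relative twist of the cubes is a free angle, and up to symmetry the formula gives every solution in an explicit open set.
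\end{abstract}

\section{Introduction}

In the Skyrme model a nucleus with baryon number $N$ is a soliton of degree $N$ \cite{Skyrme}. Its quantum states are usually approximated by wavefunctions on a finite-dimensional family of fields. If the nucleus is to vibrate or break into clusters, the family must contain deformed skyrmions. It must also be continuous and have the right symmetries, since these decide which spins and isospins occur \cite{FR}.

Instantons are a good source of such families. Their holonomies approximate skyrmions \cite{AM}, and they correspond to solutions of quadratic matrix equations, called ADHM data \cite{ADHM}. The difficulty lies in solving those equations. Widely separated 1-instantons were treated in \cite{CWS} and widely separated clusters in \cite{CH22}. Explicit symmetric solutions and families appear in \cite{LM,SS,CH22}. More recent explicit constructions use the JNR ansatz \cite{SutJNR}, or the circle-invariant data which describe hyperbolic monopoles \cite{SutHyp}.

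For clusters at finite separation, the most general method we know is that of Cork and Halcrow \cite{CH24}. They put the data of the clusters along a diagonal and search numerically for the nearest solution of the reality condition. It is not shown there that this solution is unique, continuous in the parameters, or non-singular. Their main application is the 8-skyrmion made of two cubes which twist about a common axis. Its ADHM data was found only numerically, one angle at a time, and we know of no later exact solution.

In this paper we improve both the method and the application. Theorem \ref{thm:glue} gives a construction which provably succeeds for any number of clusters whose spectra, defined below, are disjoint. For two facing cubes of scale $\lambda$ at $x_3=\pm R$ this means just $R>\lambda$. The ingredients are known. One is Donaldson's description of instantons by complex data \cite{Don}, which rests on the Kempf--Ness argument \cite{KN}; see \cite{BS} for the orthogonal version. The other is the factorization property of complex ADHM data \cite{BFG,Choy}. What we add is control of the compensating gauge transformations and of the distance from the test data.

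Our main result is Theorem \ref{thm:exact}, which solves the symmetric charge 8 equations of \cite{CH24} using only square roots. Theorem \ref{thm:loop} extracts from it exact twisting families, which tend to two separate cubes in a limit. We fix notation in Section \ref{sec:review}, give the general construction in Section \ref{sec:general}, and treat the 8-skyrmion in Section \ref{sec:eight}.

\section{Skyrmions and complex ADHM data}\label{sec:review}

Let $L$ be a row of $N$ quaternions and $M=M_1\bi+M_2\bj+M_3\bk+M_4$ a symmetric $N\times N$ quaternionic matrix. The pair is \emph{ADHM data} if
\begin{equation}
\Delta_x^\dagger\Delta_x,\qquad \Delta_x=\begin{pmatrix}L\\ M-x\,\id_N\end{pmatrix},
\end{equation}
is real and invertible for every $x\in\H$. Gauge transformations $\Omega\in\O(N)$ act by $(L,M)\mapsto(L\Omega^{-1},\Omega M\Omega^{-1})$. ADHM data determines an instanton, and the holonomy of this along the $x_4$-direction is a Skyrme field of degree $N$. We shall use the following theorem of Cork and Harland \cite{CHa}. If the ends of a path of ADHM data differ by $\Omega\in\O(N)$, then the resulting loop of Skyrme fields has Finkelstein--Rubinstein sign $\det\Omega$.

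Identify $\bk$ with the complex unit $\ii$ and write
\begin{equation}
M=\bar B_1+B_2\bi,\qquad L=I_1^\dagger+I_2^t\bi .
\end{equation}
Thus $B_1=M_4-\ii M_3$ and $B_2=M_1+\ii M_2$ are complex symmetric, and $I=(I_1,I_2)$ is $N\times2$. We write $\MM=(B_1,B_2,I)$. Multiplying out $L^\dagger L+M^\dagger M$ shows that the reality condition is the vanishing of
\begin{equation}\label{eq:adhm}
\begin{aligned}
\EE_\C&=[B_1,B_2]+I_1I_2^t-I_2I_1^t,\\
\EE_\R&=[B_1,B_1^\dagger]+[B_2,B_2^\dagger]+II^\dagger-\bar II^t .
\end{aligned}
\end{equation}
Call $\MM$ \emph{stable} if $B_1$ and $B_2$ have no common eigenvector $w$ with $I^tw=0$. The complex orthogonal group $\O(N,\C)$ acts by $g\cdot\MM=(gB_1g^{-1},gB_2g^{-1},gI)$. It preserves stability and the equation $\EE_\C=0$. The next lemma is standard.

\begin{lemma}\label{lem:stable}
A solution of $\EE_\C=\EE_\R=0$ is ADHM data if and only if it is stable. For a stable solution of $\EE_\C=0$, no proper subspace of $\C^N$ contains $I_1,I_2$ and is preserved by $B_1,B_2$.
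\end{lemma}
\begin{proof}
If the real matrix $\Delta_x^\dagger\Delta_x$ is singular, then $\Delta_x$ has a real null vector, and this violates stability. Conversely, let $w$ violate stability, and translate so that $B_1w=B_2w=0$. Then $0=w^\dagger\EE_\R w=|B_1^\dagger w|^2+|B_2^\dagger w|^2+|I^\dagger w|^2$. Hence $B_1,B_2,I^t$ also annihilate $\bar w$, and the real and imaginary parts of $w$ are annihilated by $\Delta_0$.

If there were a subspace as in the last statement, its complement under the form $w^tw'$ would be non-zero, preserved by $B_1,B_2$ and annihilated by $I^t$. The two matrices would commute there, and so have a common eigenvector.
\end{proof}

Translations add scalars to $B_1$ and $B_2$, isorotations multiply $I$ on the right by an element of $\SU(2)$, and parity is $\MM\mapsto-\MM$. The rotation by $\varphi$ about $e_3$ and the half-turn about $e_1$ send $\MM$ to
\begin{equation}\label{eq:rot}
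(B_1,\,e^{\ii\varphi}B_2,\,e^{\ii\varphi/2}I)\qquad\text{and}\qquad(\bar B_1,\,\bar B_2,\,(\bar I_2,-\bar I_1))
\end{equation}
respectively. We call any composition of these maps and gauge transformations an \emph{axial symmetry}.

\section{General construction}\label{sec:general}

\subsection{Correcting the test data}

\paragraph{Step 1:} Form the test data. As in \cite{CH24}, take ADHM data $\MM^r=(B_1^r,B_2^r,I^r)$ for each cluster, in the desired position and orientation. Let $\MM_T$ have the $B^r_1$ and $B^r_2$ as diagonal blocks, with the $I^r$ stacked to form $I$. We require that
\begin{equation}\label{eq:spec}
\text{no two of the matrices $B_1^r$ share an eigenvalue.}
\end{equation}

\paragraph{Step 2:} Solve the complex equation. For $r\ne s$ let $\delta^{rs}$ solve the Sylvester equation
\begin{equation}\label{eq:syl}
B_1^r\delta^{rs}-\delta^{rs}B_1^s=I_2^r(I_1^s)^t-I_1^r(I_2^s)^t .
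\end{equation}
The solution exists and is unique by \eqref{eq:spec}. Let $\delta$ have these off-diagonal blocks and zero diagonal blocks, and put $\MM'=(B_1,B_2+\delta,I)$.

\paragraph{Step 3:} Solve the real equation. Let $\mathfrak p$ be the space of imaginary antisymmetric matrices, and set $\|\MM\|^2=\tr(B_1B_1^\dagger+B_2B_2^\dagger+2II^\dagger)$. Minimise $\|e^\zeta\cdot\MM'\|^2$ over $\zeta\in\mathfrak p$, and put $\Phi(\MM_T)=e^\zeta\cdot\MM'$ at the minimum. This problem has no constraints, and it is convex along the geodesics of $\O(N)\backslash\O(N,\C)$.

\begin{theorem}\label{thm:glue}
Suppose that the test data satisfies \eqref{eq:spec}.
\begin{enumerate}
\item[(a)] The function in Step 3 has exactly one critical point, its minimum. The result $\Phi(\MM_T)$ is ADHM data and depends real-analytically on $\MM_T$.
\item[(b)] If an axial symmetry takes $\MM_T$ to test data $\widetilde\MM_T$ which also satisfies \eqref{eq:spec}, then the same symmetry, with the same gauge transformation, takes $\Phi(\MM_T)$ to $\Phi(\widetilde\MM_T)$.
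\item[(c)] Let fixed clusters be translated by $d\,x^r$, where the points $x^r\in\R^4$ have distinct projections to the $(x_3,x_4)$-plane. Then $\Phi(\MM_T)-\MM_T=O(d^{-1})$ as $d\to\infty$. The changes in $L$ and in the diagonal blocks of $M$ are $O(d^{-2})$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Transposing \eqref{eq:syl} and using uniqueness shows that $\delta$ is symmetric. The off-diagonal blocks of $\EE_\C(\MM')$ vanish by \eqref{eq:syl}, and its diagonal blocks are $\EE_\C(\MM^r)=0$. By \eqref{eq:spec}, an eigenvector of $B_1$ lies in a single block. A vector violating the stability of $\MM'$ would therefore violate that of some $\MM^r$, so $\MM'$ is stable.

Take any $\MM$ in the $\O(N,\C)$-orbit of $\MM'$ and any non-zero $\zeta\in\mathfrak p$. Decomposing $\MM$ into eigenvectors for the action of $\zeta$ gives
\begin{equation}
f(t)=\|e^{t\zeta}\cdot\MM\|^2=\sum_\kappa c_\kappa e^{2\kappa t},\qquad c_\kappa\geq0,\qquad f'(0)=2\tr\big(\zeta\,\EE_\R(\MM)\big).
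\end{equation}
Suppose that $c_\kappa=0$ for all $\kappa>0$. Then the sum of the non-positive eigenspaces of $\zeta$ in $\C^N$ contains $I_1,I_2$ and is preserved by $B_1,B_2$. It is proper because $\zeta$ is traceless, which contradicts Lemma \ref{lem:stable}. So $f''>0$, and $f\to\infty$ as $t\to\infty$.

By convexity along rays and compactness of the unit sphere in $\mathfrak p$, the function in Step 3 exceeds its value at $0$ outside some ball. It therefore has a minimum. Since $\O(N,\C)=\O(N)\exp\mathfrak p$ and $\EE_\R\in\mathfrak p$, its critical points are the $\zeta$ for which $\EE_\R(e^\zeta\cdot\MM')=0$. Given two of them, write $e^{\zeta_2}e^{-\zeta_1}=\Omega e^\zeta$ with $\Omega\in\O(N)$. The function $f$ formed from $\zeta$ and $e^{\zeta_1}\cdot\MM'$ has $f'(0)=f'(1)=0$, so $\zeta=0$. Uniqueness of the polar decomposition gives $\zeta_1=\zeta_2$. The minimiser is ADHM data by Lemma \ref{lem:stable}. It is non-degenerate because $f''>0$, so the implicit function theorem gives analytic dependence.

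(b) The matrix $\delta$ can be described without mentioning blocks. It is the unique solution of $[B_1,\delta]=-\EE_\C(\MM_T)$ in the sum of the generalised eigenspaces of $[B_1,\cdot\,]$ with non-zero eigenvalue. Each generator of the axial symmetries respects this description, so Step 2 is equivariant. Each generator also preserves $\EE_\R=0$, and intertwines the action of $e^\zeta$ with that of $e^\zeta$, $e^{\bar\zeta}$ or $e^{\Omega\zeta\Omega^{-1}}$. So Step 3 is equivariant by (a).

Part (c) is proved in Appendix \ref{app:far}.
\end{proof}

\subsection{Finkelstein--Rubinstein signs and range of validity}

Consider a path of test data obeying \eqref{eq:spec} whose ends differ by $\Omega\in\O(N)$. By Theorem \ref{thm:glue}, its image is a path of ADHM data whose ends differ by the same $\Omega$. Its sign is therefore $\det\Omega$. In \cite{CH24} the signs are read off from the test data in this way, and for $\Phi$ that rule is now proved at finite separation.

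With two clusters we take the axis along their separation. By (b) the result does not depend on how this axis is completed to a frame, so it is equivariant under \emph{all} rotations. For clusters in the $(x_1,x_2)$-plane one may instead impose \eqref{eq:spec} on $B_2$ and correct $B_1$. The proof is the same.

As an example take the cubic 4-skyrmion \cite{LM}, in the form used in \cite{CH24}:
\begin{equation}\label{eq:cube}
L=\lambda p_0\begin{pmatrix}1&\bi&\bj&\bk\end{pmatrix},\qquad
M=\frac{\lambda}{\sqrt2}\begin{pmatrix}
0&-\bj-\bk&-\bi-\bk&-\bi-\bj\\
-\bj-\bk&0&-\bi+\bj&\bi-\bk\\
-\bi-\bk&-\bi+\bj&0&-\bj+\bk\\
-\bi-\bj&\bi-\bk&-\bj+\bk&0\end{pmatrix},
\end{equation}
where $p_0$ is a unit quaternion. For a unit vector $n$, the matrix $\sum n_iM_i$ has squared trace norm $4\lambda^2$. Its spectrum is symmetric about zero because the cube is parity invariant, so it lies in $[-\sqrt2\lambda,\sqrt2\lambda]$. Theorem \ref{thm:glue} thus applies to two cubes a distance $2R$ apart, in arbitrary orientations, whenever $R>\sqrt2\lambda$. If the cubes face each other then $R>\lambda$ suffices, since $M_3^2=\lambda^2\id_4$. This includes the values $R\approx2$, $\lambda\leq\sqrt2$ used in \cite{CH24}.

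\section{The 8-skyrmion in closed form}\label{sec:eight}

\subsection{Physical picture and symmetric data}\label{sec:reduce}

The test data of \cite{CH24} consists of two copies of \eqref{eq:cube} at $x_3=\pm R$, rotated about $e_3$ by $\pm\xi$. Like a single unrotated cube, it is invariant under
\begin{itemize}
\item a quarter-turn about $e_3$ combined with an isorotation by $\pi$;
\item the half-turn about $e_1$, with no isorotation.
\end{itemize}
We impose the first symmetry by decomposing into weight spaces, as Braam and Austin did for circle actions \cite{BA}.

After a fixed overall isorotation, the first symmetry multiplies $(B_1,B_2,I_1,I_2)$ by $(1,\ii,e^{3\pi\ii/4},e^{-\pi\ii/4})$. For one cube, $L/\lambda$ is an isometry $\R^4\to\H$. The compensating gauge transformation is therefore conjugate to the action on $\H$, and has eigenvalues $e^{r\pi\ii/4}$, $r=1,3,5,7$. For $n$ cubes the eigenspaces $V_r$ have dimension $n$. We may take their bases to be the columns of $E,F,\bar F,\bar E$ respectively, where
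\begin{equation}
E=\tfrac1{\sqrt2}(1,\ii,0,0)^t\otimes\id_n,\qquad F=\tfrac1{\sqrt2}(0,0,1,\ii)^t\otimes\id_n .
\end{equation}
The general invariant data is then
\begin{equation}\label{eq:embed}
\begin{aligned}
B_1&=EXE^\dagger+FYF^\dagger+\bar FY^tF^t+\bar EX^tE^t,& I_1&=Fa,\\
B_2&=FAE^\dagger+\bar FSF^\dagger+\bar EA^tF^t+ETE^t,& I_2&=\bar Eb,
\end{aligned}
\end{equation}
with $S,T$ symmetric. The equations \eqref{eq:adhm} become
\begin{equation}\label{eq:quiver}
\begin{gathered}
YA-AX+ab^t=0,\qquad Y^tS=SY,\qquad XT=TX^t,\\
TT^\dagger=A^\dagger A+\bar bb^t-[X,X^\dagger],\qquad S^\dagger S=AA^\dagger+aa^\dagger+[Y,Y^\dagger].
\end{gathered}
\end{equation}
After a change in the phases of $E$ and $F$, rotation by $\varphi$ about $e_3$ multiplies $S$ and $T$ by $e^{2\ii\varphi}$ and fixes everything else. Similarly, a diagonal isorotation multiplies $S$ and $T$ by opposite phases. The half-turn, followed by the gauge transformation $E\mapsto F$, $F\mapsto-E$, acts as
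\begin{equation}\label{eq:half}
(X,Y,A,S,T,a,b)\mapsto(Y^\dagger,X^\dagger,-A^\dagger,\bar T,\bar S,\bar b,\bar a).
\end{equation}

For one cube $|I_1|^2=|I_2|^2=2\lambda^2$, and we fix the gauge by $a=b=\sqrt2\lambda$. Since $B_1=-\ii M_3$ is traceless with square $-\lambda^2$, we have $X=-Y=\pm\ii\lambda$. An isorotation exchanging $I_1$ and $I_2$ reverses the sign, so we take $X=\ii\lambda$. Then \eqref{eq:quiver} gives $A=-\ii\lambda$ and $|S|=|T|=\sqrt3\lambda$. Half-turn symmetry gives $S=\bar T$, and a diagonal isorotation makes both positive.

For two cubes, the data fixed by \eqref{eq:half} has the form
\begin{equation}\label{eq:sym}
X=\ii K,\qquad Y=-\ii K^\dagger,\qquad A=\ii H,\qquad S=\bar T,\qquad b=\bar a .
\end{equation}
Here $K,H,T$ are $2\times2$ matrices, $H$ is hermitian, $T$ is symmetric and $a\in\C^2$. Listing the cubes in opposite orders in $V_1$ and $V_3$ puts the test data in this form, with
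\begin{equation}\label{eq:test}
\begin{gathered}
K=\diag(\lambda-R,\lambda+R),\qquad H=-\lambda\begin{pmatrix}0&1\\1&0\end{pmatrix},\\
T=\sqrt3\lambda\diag(e^{2\ii\xi},e^{-2\ii\xi}),\qquad a=\sqrt2\lambda\,(1,1)^t .
\end{gathered}
\end{equation}
So $(K,H,T,a)$ is the 22-parameter symmetric data in the appendix of \cite{CH24}, written in another basis. With $C=H-K$, the equations \eqref{eq:quiver} reduce to
\begin{gather}
aa^\dagger=-(HK+K^\dagger H),\label{eq:a}\\
KT=TK^t,\qquad KK^\dagger+TT^\dagger=C^\dagger C.\label{eq:T}
\end{gather}
The residual gauge group is $\mathrm U(2)$, acting by $(gKg^\dagger,gHg^\dagger,gTg^t,ga)$. When $R=\lambda$, no $H$ solves \eqref{eq:a} with the $K$ and $a$ of \eqref{eq:test}. So Step 2 of Section \ref{sec:general} does fail at that separation.

\subsection{The exact data}

Put $Q=\frac12(K+K^\dagger)$. We say that data is of \emph{two-cube type} if the eigenvalues $n_\pm$ of $C$ can be ordered so that
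\begin{equation}\label{eq:type}
\det H<0,\qquad\det Q<0,\qquad\Re\,n_+>0>\Re\,n_-,\qquad n_++\bar n_-\neq0 .
\end{equation}
These conditions are open. The test data has $n_\pm=-\lambda\pm\sqrt{R^2+\lambda^2}$ and satisfies them for all $R>\lambda$. The group $\SL(2,\R)$ acts on the solutions of two-cube type, as described in Appendix \ref{app:sl2}. It contains the dilations and the translations in $x_4$.

Choose parameters $0<\tau<1$, $u>0$, $|j|\leq\tau/2$ and an angle $\xi$. Define
\begin{equation}\label{eq:par}
\begin{gathered}
\sigma=1-\tau,\qquad\rho=\sqrt{\tau^2/4-j^2},\qquad y=1-\tfrac\tau2+\rho\cos4\xi,\qquad\eta=\rho\sin4\xi,\\
s=\sigma+u^2,\qquad p=u^2/y,\qquad z=\sqrt{j^2+p\big((1+y)^2+\eta^2\big)},\\
\alpha=1+3s+p+2z,\qquad\gamma=1-s+p-2z,
\end{gathered}
\end{equation}
and let $m$ be a root of
\begin{equation}\label{eq:quad}
\alpha m^2-\gamma sm+\gamma u^2=0 .
\end{equation}
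We call these choices \emph{admissible} if $\gamma>0$ and $m$ is real with $u^2/y<m<y$. In that case put
\begin{equation}\label{eq:par2}
\begin{gathered}
\mu=\sqrt{m/y},\qquad\nu=\sqrt{1-\mu^2},\qquad v=\tanh\theta=u/\sqrt m,\qquad c=\sqrt{1-v^2},\\
k=\frac{s-v^2+m+z}{c^2\nu},
\end{gathered}
\end{equation}
and then
\begin{gather}
k_1=k-\frac j{c^2},\qquad k_2=k+\frac j{c^2},\qquad w=1-\frac{2(1-y)}{c^2}+\frac{2\ii\eta}{c^2\nu},\label{eq:kw}\\
\beta_1=\nu j-\mu^2v(1+y),\qquad\beta_2=-\mu j-\mu v\big(\nu(1+y)+\ii\eta\big).\label{eq:beta}
\end{gather}
Let $t,\chi\in\C^2$ satisfy
\begin{equation}\label{eq:tchi}
tt^\dagger=(1-m)\begin{pmatrix}1&w\\\bar w&1\end{pmatrix}-\begin{pmatrix}k_1^2&k_1k_2\\k_1k_2&k_2^2\end{pmatrix},\qquad
\chi\chi^\dagger=\begin{pmatrix}z-\beta_1&-\beta_2\\-\bar\beta_2&z+\beta_1\end{pmatrix},
\end{equation}
and put $w'=(k_1t_2-k_2t_1)/(1-m)$. The data is
\begin{gather}
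C=\begin{pmatrix}\nu&-\mu\\-\mu&-\nu\end{pmatrix}\begin{pmatrix}e^{-\theta}&0\\0&e^\theta\end{pmatrix},\label{eq:C}\\
K=\begin{pmatrix}-e^{-\theta}k_1&-\frac{\mu c}2(e^{-2\theta}+w)\\[2pt]-\frac{\mu c}2(e^{2\theta}+\bar w)&e^\theta k_2\end{pmatrix},\qquad
T=\begin{pmatrix}e^{-\theta}t_1&-\frac{\mu c}2w'\\[2pt]-\frac{\mu c}2w'&e^\theta t_2\end{pmatrix},\label{eq:KT}\\
H=C+K,\qquad a=-\sqrt{2/\gamma}\;H\chi .\label{eq:Ha}
\end{gather}

\begin{theorem}\label{thm:exact}
For admissible parameters the vectors $t$ and $\chi$ exist, and \eqref{eq:C}--\eqref{eq:Ha} is a solution of \eqref{eq:a}--\eqref{eq:T} of two-cube type. Through \eqref{eq:sym} and \eqref{eq:embed} it gives ADHM data of charge 8. Conversely, every solution of two-cube type has this form, up to a gauge transformation and the action of $\SL(2,\R)$.
\end{theorem}

The vectors $t$ and $\chi$ are unique up to phases. Changing the phases amounts to a gauge transformation and an isorotation.

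\subsection{Derivation}

We prove Theorem \ref{thm:exact} in five steps. The main point is that once $C$ is fixed, each of \eqref{eq:a} and \eqref{eq:T} imposes only one scalar equation on $K$.

\paragraph{Step 1:} Normalise $C$. Take a solution of two-cube type. The matrix $-\ii C$ has one eigenvalue above the real axis and one below, and $\SL(2,\R)$ moves them by M\"obius transformations. Conjugating the lower one gives two points of the upper half-plane, which are distinct by \eqref{eq:type}. We can move these onto the imaginary axis, symmetrically about $\ii$ and in either order. So we may assume that $C$ has real eigenvalues, $\det C=-1$ and $\tr C<0$.

A unitary change of basis makes $C$ triangular and then real. A further orthogonal change makes $C^tC=\diag(e^{-2\theta},e^{2\theta})$ with $\theta\geq0$. Now $C$ has the form \eqref{eq:C} with $\mu^2+\nu^2=1$, and we can arrange $\mu\geq0$. Since $\tr C=-2\nu\sinh\theta$, both $\theta$ and $\nu$ are positive.

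Suppose that $\mu=0$, so that $C$ and $K$ are hermitian. Diagonalise $K=Q$, whose eigenvalues are distinct. By \eqref{eq:T}, first $T$ and then $C^2$ are diagonal. As $C^2=(\tr C)C+\id$, so are $C$ and $H$. Then \eqref{eq:a} gives $\det(aa^\dagger)=4\det H\det Q>0$, which is impossible. Hence $\mu>0$.

For Steps 2 and 3, let $C$ be any matrix \eqref{eq:C} with $\theta,\mu,\nu>0$, and put $v=\tanh\theta$, $c=1/\cosh\theta$. The general $K$ with $C+K$ hermitian, and the general symmetric $T$, are \eqref{eq:KT} with arbitrary $k_1,k_2\in\R$ and $w,w',t_1,t_2\in\C$. We use \eqref{eq:kw} to trade $(k_1,k_2,w)$ for real variables $(k,j,y,\eta)$, and we set $m=\mu^2y$. Then
\begin{gather}
H=\begin{pmatrix}e^{-\theta}(\nu-k_1)&-h\\-\bar h&-e^\theta(\nu-k_2)\end{pmatrix},\qquad h=\frac\mu c\Big(1+y+\frac{\ii\eta}\nu\Big),\label{eq:H}\\
q:=-c^2\det Q=c^2k_1k_2+my+\mu^2\eta^2/\nu^2 .\label{eq:q}
\end{gather}

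\paragraph{Step 2:} Solve for $T$. Introduce
\[
N_r=\begin{pmatrix}k_r&t_r\\\bar t_r&-k_r\end{pmatrix},\quad W=\begin{pmatrix}w&w'\\-\bar w'&\bar w\end{pmatrix},\quad P_1=e^\theta W+e^{-\theta},\quad P_2=e^\theta+e^{-\theta}W .
\]
Each of these represents a quaternion, or $\ii$ times one. Such a matrix is determined by its first row, and the length $|\cdot|$ of that row is multiplicative. The equations \eqref{eq:T} are equivalent to
\begin{equation}\label{eq:quat}
|N_r|^2+\tfrac14\mu^2c^2|P_r|^2=1\quad(r=1,2),\qquad P_1N_2=N_1P_2 .
\end{equation}
Indeed, the first two come from the diagonal of $KK^\dagger+TT^\dagger$. The $(1,2)$ entries of $KK^\dagger+TT^\dagger$ and $KT-TK^t$ form the first row of $-\frac12\mu c\,(P_1N_2-N_1P_2)$.

Taking lengths in \eqref{eq:quat} gives $(1-|N_1|^2)|N_2|^2=|N_1|^2(1-|N_2|^2)$. So $|N_1|=|N_2|$, hence $|P_1|=|P_2|$, and hence $|W|=1$. It follows that $v^2\leq y\leq1$ and
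\[
\tfrac14\mu^2c^2|P_r|^2=\tfrac12\mu^2c^2(\cosh2\theta+\Re\,w)=m<1 .
\]
The last equation in \eqref{eq:quat} is an inhomogeneous linear equation for $W$. Its linear part $e^\theta WN_2-e^{-\theta}N_1W$ is injective, as the two terms have different lengths when $W\neq0$. Since $N_r^2=|N_r|^2$, one solution is $N_1N_2/(1-m)$. So \eqref{eq:quat} implies
\begin{equation}
|N_1|^2=|N_2|^2=1-m>0,\qquad W=N_1N_2/(1-m),
\end{equation}
and the converse follows by substitution. These conditions are the first equation of \eqref{eq:tchi} together with the formula for $w'$.

Call the right side of that equation $\Theta$. Using \eqref{eq:q} and $1-m-\mu^2(1-y)=\nu^2$, we find
\begin{align*}
\frac{c^4\det\Theta}{4(1-m)}&=(1-m)\Big((1-y)(y-v^2)-\frac{\eta^2}{\nu^2}\Big)-j^2-c^2k_1k_2(1-y)\\
&=(1-y)\big(y-q-v^2(1-m)\big)-\eta^2-j^2 .
\end{align*}
Thus $\det\Theta=0$ is equivalent to
\begin{equation}\label{eq:circle}
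\eta^2+j^2=(1-y)(y-\sigma)
\end{equation}
with
\begin{equation}\label{eq:sigma}
\sigma=q+v^2(1-m).
\end{equation}

\paragraph{Step 3:} Solve for $a$. When $\det H<0$, equation \eqref{eq:a} can be written
\begin{equation}\label{eq:a2}
(H^{-1}a)(H^{-1}a)^\dagger=CH^{-1}+H^{-1}C^\dagger-2 .
\end{equation}
Let $\tilde H$ be the adjugate of $H$, and write $\kappa_r=\nu-k_r$. From \eqref{eq:C} and \eqref{eq:H},
\[
C\tilde H=\begin{pmatrix}-\nu\kappa_2-\mu e^\theta\bar h&\nu e^{-\theta}h-\mu\kappa_1\\\mu\kappa_2-\nu e^\theta\bar h&-\nu\kappa_1-\mu e^{-\theta}h\end{pmatrix},\qquad\det H=-\kappa_1\kappa_2-|h|^2 .
\]
It follows that
\begin{equation}\label{eq:B}
\frac{c^2}2\big(C\tilde H+\tilde HC^\dagger-2\det H\big)=\begin{pmatrix}\beta_0+\beta_1&\beta_2\\\bar\beta_2&\beta_0-\beta_1\end{pmatrix},\qquad\beta_0=q+m-c^2\nu k,
\end{equation}
with $\beta_1,\beta_2$ as in \eqref{eq:beta}. Put $u=v\sqrt m$, so that $p=\mu^2v^2$. Then $\beta_1^2+|\beta_2|^2=z^2$, and the eigenvalues of \eqref{eq:B} are $\beta_0\pm z$. So when $\det H<0$, equation \eqref{eq:a2} has a solution exactly when $\beta_0=-z$, that is, when
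\begin{equation}\label{eq:k}
c^2\nu k=q+m+z .
\end{equation}
Whatever the sign of $\det H$, equations \eqref{eq:sigma} and \eqref{eq:k} give $q=s-v^2$ and
\begin{equation}\label{eq:detH}
-c^2\det H=c^2\nu^2-2c^2\nu k+q+\mu^2+2m=c^2\nu^2+\mu^2-q-2z=\gamma .
\end{equation}
Here we used $c^2\nu^2=1+p-\mu^2-v^2$. For $\gamma>0$ the solution of \eqref{eq:a2} is therefore \eqref{eq:Ha}.

\paragraph{Step 4:} Combine the two conditions. Suppose that \eqref{eq:circle} holds for some number $\sigma$, put $s=\sigma+u^2$, and let $k$ be given by \eqref{eq:par2}. We claim that
\begin{equation}\label{eq:key}
c^2\nu^2(q-s+v^2)=\alpha m-\gamma s+\gamma u^2/m .
\end{equation}
By \eqref{eq:q}, the left side is
\[
(s+z+m-v^2)^2-(1+p-\mu^2-v^2)(s-v^2-my)-j^2+\mu^2(j^2+\eta^2)-p\eta^2 .
\]
Expand this using $\mu^2=m/y$ and $mv^2=u^2$. The terms in $m^2$ and $v^4$ cancel. The coefficient of $v^2=u^2/m$ is $1+p-s-2z=\gamma$. The coefficient of $m$ is
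\[
2(s+z)+(1+p)y+(s+j^2+\eta^2)/y,
\]
which equals $\alpha$ by \eqref{eq:circle}. The remaining terms add up to $(s+z)^2-(1+p)s-z^2=-\gamma s$. This proves \eqref{eq:key}.

Now start from admissible parameters. The definitions of $y$ and $\eta$ give \eqref{eq:circle}. By \eqref{eq:quad} and \eqref{eq:key} we have $q=s-v^2$, so \eqref{eq:sigma} and \eqref{eq:k} hold. Then $\det H<0$ by \eqref{eq:detH}, and Step 3 provides $\chi$ and $a$. Also $\det\Theta=0$, so $t$ exists provided $k_r^2\leq1-m$. If $y<1$ then $|\Re\,w|<1$, because $y>v^2$. In this case the bound follows from
\[
k_r^2\big(1-(\Re\,w)^2\big)\leq k_1^2+k_2^2-2k_1k_2\Re\,w=(1-m)(1-|w|^2)\leq(1-m)\big(1-(\Re\,w)^2\big).
\]
If $y=1$ then $j=\eta=0$ and $c^2(1-m-k_r^2)=\tau>0$. So we have a solution. It is of two-cube type because $q=s-v^2=\alpha m/\gamma>0$.

Conversely, take a solution normalised as in Step 1. Define $\sigma$ by \eqref{eq:sigma} and put $\tau=1-\sigma$. Steps 2 and 3 give \eqref{eq:circle}, \eqref{eq:k} and $\gamma>0$, and then \eqref{eq:key} gives \eqref{eq:quad}. We have $m<y$ since $\mu<1$. If $y=v^2$ then $W=-1$, so $N_2=-N_1$ and $k=0$. This contradicts \eqref{eq:k} because $q>0$. Thus $y>v^2$, which says $m>u^2/y$. Next, $\tau<1$ since $q>0$. If $y<1$ then $\tau>0$ by \eqref{eq:circle}, and if $y=1$ then $\tau=\gamma+2z>0$. Finally, \eqref{eq:circle} reads $(y-1+\tau/2)^2+\eta^2=\tau^2/4-j^2$, which provides the angle $\xi$. So the solution comes from admissible parameters.

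\paragraph{Step 5:} Check invertibility. Consider the complex span of the real null vectors of all the $\Delta_x$. It is annihilated by $I^t$. It is preserved by $B_1$, $B_2$, complex conjugation and both compensating gauge transformations. It is therefore the sum of $E\mathcal S$, $F\mathcal S$ and their conjugates, for a subspace $\mathcal S\subset\C^2$ which is preserved by $K,K^\dagger,H$ and orthogonal to $a$. As $\mu\theta\neq0$, the matrix $C$ is not normal, so $\mathcal S$ is not a line. As $z>0$, we have $a\neq0$, so $\mathcal S\neq\C^2$. Hence $\mathcal S=0$, and Theorem \ref{thm:exact} is proved.\hfill$\square$

\subsection{The twisting mode}

For quantization we need the solution to exist at every angle and to close up correctly. Let $\mathcal D$ be the connected set of $(\tau,u,j)$ such that
\begin{equation}\label{eq:D}
0<\tau<1,\qquad u>0,\qquad j\geq0,\qquad\tau>2\sqrt{j^2+4u^2/\sigma}+16u^2/\sigma^2 .
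\end{equation}

\begin{theorem}\label{thm:loop}
On $\mathcal D$, the larger root of \eqref{eq:quad} is admissible for every $\xi$. The phases of $t$ and $\chi$ can be chosen so that the data is real-analytic on $\mathcal D\times\R$ and has the following properties.
\begin{enumerate}
\item[(a)] The shift $\xi\mapsto\xi+\frac\pi2$ acts as a quarter-turn about $e_3$.
\item[(b)] The reflection $\xi\mapsto-\xi$ acts as parity combined with an isorotation by $\pi$.
\item[(c)] Put $\varepsilon=\lambda/R$ and $(\tau,u,j)=(3\varepsilon^2,\frac12\varepsilon^2,0)$, and multiply the data by $R$. In a suitable gauge the result differs from the test data \eqref{eq:test} by $O(\lambda^2/R)$ as $R\to\infty$, uniformly in $\xi$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\sigma\leq y\leq1$, and \eqref{eq:circle} gives $(1+y)^2+\eta^2\leq1+3y\leq4$. Hence $u^2\leq p\leq u^2/\sigma$ and $z^2\leq j^2+4u^2/\sigma$. With \eqref{eq:D} these give
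\[
2z<\tau,\qquad4p<\rho^2,\qquad p<\sigma/16,\qquad\gamma\geq\tau-2z>16u^2/\sigma^2 .
\]
So $\alpha=4-3\tau+3u^2+p+2z<4$ and $\gamma s^2>4\alpha u^2$. The roots of \eqref{eq:quad} are therefore real and distinct, and the larger obeys $\gamma s/2\alpha<m<\gamma s/\alpha$. The lower bound exceeds $2u^2/\sigma>u^2/y$. Since $\gamma<1$ and $\sigma<s<\sigma+\sigma^2/16$, the upper bound is less than $s/(1+3s)<\sigma\leq y$. This proves admissibility. Moreover $\gamma\leq\tau-2j+p<3\rho$ and $\alpha>3s$, so $m<\rho$.

From \eqref{eq:tchi}, \eqref{eq:q} and \eqref{eq:sigma},
\begin{equation}\label{eq:wind}
c^2t_1\bar t_2=2\rho\cos4\xi+m(1-y)+\frac{\mu^2\eta^2}{\nu^2}+\frac{2\ii(1-m)}\nu\rho\sin4\xi .
\end{equation}
The imaginary part has the sign of $\sin4\xi$. Where it vanishes, the real part has the sign of $\cos4\xi$, because $m<\rho$. So $t_1\bar t_2$ is never zero, and it winds once about the origin as $\xi$ increases by $\frac\pi2$. Choose $t$ continuously with $t_1t_2>0$, and with $t_1,t_2>0$ at $\xi=0$. Then $t(\xi+\frac\pi2)=-t(\xi)$ and $t(-\xi)=\bar t(\xi)$. Since $\Re\,\beta_2<0$, we can also choose $\chi_1>0$ everywhere. Both choices are analytic.

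The shift in $\xi$ now changes the sign of $T$ and nothing else, which proves (a). The reflection conjugates $(K,H,T,a)$. On the other hand, apply parity, the isorotation $(I_1,I_2)\mapsto-\ii(I_2,I_1)$, and the gauge transformation $E\mapsto\ii\bar F$, $F\mapsto-\ii\bar E$. The effect on \eqref{eq:embed} is
\[
(X,Y,A,S,T,a,b)\mapsto(-Y^t,-X^t,A^t,T,S,b,a).
\]
On data of the form \eqref{eq:sym} this is also conjugation, which proves (b).

The parameters in (c) lie in $\mathcal D$ for small $\varepsilon$. With relative errors $O(\varepsilon^2)$, we find in turn
\[
z\simeq\gamma\simeq\varepsilon^2,\quad\alpha\simeq4,\quad m\simeq\varepsilon^2/4,\quad\mu\simeq\varepsilon/2,\quad\theta\simeq\varepsilon,\quad k_1=k_2\simeq w\simeq1 .
\]
Equation \eqref{eq:wind} gives $t\simeq\sqrt3\varepsilon(e^{2\ii\xi},e^{-2\ii\xi})^t$, and \eqref{eq:tchi} gives $\chi=\varepsilon(1,1)^t+O(\varepsilon^2)$. So $H,T,a$ agree with \eqref{eq:test} divided by $R$, up to $O(\varepsilon^2)$. The same is true of $K$, apart from off-diagonal entries $-\varepsilon/2$. A real gauge rotation through $\varepsilon/4$ removes these, and changes $H,T,a$ only by $O(\varepsilon^2)$.
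\end{proof}

\subsection{Quantization constraints}

Together with the overall scale, Theorem \ref{thm:loop} gives an exact family with five vibrational parameters. Fixing all but $\xi$ gives a twisting loop with the same symmetries as the numerical loop of \cite{CH24}. The gauge transformations which compensate the two rigid symmetries and the shift in $\xi$ all preserve $V_1\oplus V_3$. They therefore lie in $\mathrm U(4)\subset\mathrm{SO}(8)$, and all three signs are $+1$. In the isospin frame of \cite{CH24}, with body-fixed spin $\hat{\mathsf L}$ and isospin $\hat{\mathsf K}$, the constraints are
\begin{equation}
e^{\ii\pi\hat{\mathsf L}_1}\Psi=\Psi,\qquad e^{\ii\frac\pi2\hat{\mathsf L}_3+\ii\pi\hat{\mathsf K}_1}\Psi=\Psi,\qquad e^{\ii\frac\pi2\hat{\mathsf L}_3}\Psi(\xi+\tfrac\pi2)=\Psi(\xi).
\end{equation}
These agree with \cite{CH24}, where they rest on a continuous deformation to infinitely separated cubes. Theorem \ref{thm:loop} exhibits such a deformation for the exact family, through non-singular data. The same constraints hold when the other four parameters are allowed to vary.

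\section{Conclusion}

We have shown that test data for clusters with disjoint spectra can always be corrected to ADHM data, canonically and without changing its axial symmetries or its Finkelstein--Rubinstein signs. For the twisting 8-skyrmion we have reduced the ADHM equations to the single quadratic \eqref{eq:quad}. Any solution of two-cube type, including any found by numerical projection, is given by our formula up to gauge transformations and $\SL(2,\R)$.

The results have limits. The map $\Phi$ need not give the nearest point to the test data, and we have estimated their difference only at large separation. For three or more clusters it preserves only the symmetries of a chosen axis, so a tetrahedron of four cubes is not covered with its full symmetry. We have computed no Skyrme energies and no new spectrum for Beryllium-8. The natural next step is to minimise the energy over the scale and $(\tau,u,j)$ at each $\xi$. This would let the cubes move and deform as they twist, and it no longer involves solving any constraint numerically.

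\appendix

\section{Large separation}\label{app:far}

We prove Theorem \ref{thm:glue}(c). Put $\varepsilon=1/d$ and write $\MM_T=\varepsilon^{-1}\mathcal P+\MM_0$, where $\mathcal P$ is scalar on each block and $\MM_0$ holds the fixed clusters. By \eqref{eq:syl}, $\delta=\varepsilon\delta_0+O(\varepsilon^2)$ is analytic at $\varepsilon=0$. Split $\zeta\in\mathfrak p$ into its block-diagonal and off-diagonal parts $\zeta_{\rm d}$ and $\zeta_{\rm o}$. Then
\[
e^{\varepsilon^2\zeta}\cdot\MM'=\varepsilon^{-1}\mathcal P+\MM_0+\varepsilon\big(\delta_0+[\zeta_{\rm o},\mathcal P]\big)+\varepsilon^2\big(\delta_1+\zeta\cdot\MM_0\big)+O(\varepsilon^3).
\]
Here $\delta_0,\delta_1$ are off-diagonal corrections to $B_2$ which do not depend on $\zeta$, and $\zeta\cdot\MM_0$ is the infinitesimal action.

Insert this in $\EE_\R$. A commutator with $\mathcal P$ is off-diagonal, and it vanishes on block-diagonal matrices. So the off-diagonal part of $\EE_\R$ is analytic at $\varepsilon=0$. There its $(r,s)$ block is $2|x^r-x^s|^2\zeta^{rs}$ plus a term independent of $\zeta$.

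The block-diagonal part vanishes at order $\varepsilon^0$, because the clusters are ADHM data. It vanishes at order $\varepsilon$, because the first-order term above is off-diagonal and does not change $I$. At order $\varepsilon^2$ it is $\mathcal L\zeta_{\rm d}$ plus a function of $\zeta_{\rm o}$, where $\mathcal L$ is the derivative of $\EE_\R$ along the orbits of the separate clusters. The inequality $f''>0$, applied to each cluster, shows that $\mathcal L$ is invertible.

Divide the block-diagonal part by $\varepsilon^2$. At $\varepsilon=0$ we then have a triangular system which determines first $\zeta_{\rm o}$ and then $\zeta_{\rm d}$, and whose Jacobian is invertible. The implicit function theorem gives a bounded solution $\zeta(\varepsilon)$ for small $\varepsilon$. By uniqueness it yields $\Phi(\MM_T)$, and the expansion above gives the estimates.

\section{The action of $\SL(2,\R)$}\label{app:sl2}

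The action is modelled on the conformal maps of $\R^4$ which preserve the $x_4$-axis, but we check it directly. Put $Z=-\ii C=X-\ii H$. For data of two-cube type $Z$ has no real eigenvalue, so $\Gamma=g_{21}Z+g_{22}$ is invertible for $g\in\SL(2,\R)$. Define
\[
Z'=(g_{11}Z+g_{12})\Gamma^{-1},\quad H'=\Gamma^{-\dagger}H\Gamma^{-1},\quad T'=\Gamma^{-\dagger}T\bar\Gamma^{-1},\quad a'=H'H^{-1}a .
\]
Since $\det g=1$, we have $Z'-Z'^\dagger=\Gamma^{-\dagger}(Z-Z^\dagger)\Gamma^{-1}$, and so $Q'=\Gamma^{-\dagger}Q\Gamma^{-1}$. Thus \eqref{eq:type} is preserved. Next, $Z'H'^{-1}=(g_{11}Z+g_{12})H^{-1}\Gamma^\dagger$ has the same antihermitian part as $ZH^{-1}$. So both sides of \eqref{eq:a2} are unchanged.

For \eqref{eq:T}, put $\mathcal Z_1=\diag(Z,\bar Z)$ and $\mathcal Z_2=\id_4$. Consider the $8\times8$ matrix with blocks
\[
G_{AB}=\tfrac12\big(\mathcal Z_A^\dagger\mathcal Z_B+\mathcal Z_B^\dagger\mathcal Z_A\big)+\epsilon_{AB}\begin{pmatrix}\ii Q&T\\-\bar T&-\ii\bar Q\end{pmatrix},\qquad A,B=1,2 .
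\]
It has rank 4 exactly when $G_{11}=G_{12}G_{12}^\dagger$. As $G_{12}=\left(\begin{smallmatrix}X&T\\-\bar T&\bar X\end{smallmatrix}\right)$, this condition is \eqref{eq:T}. Congruence by $g$ replaces $\mathcal Z_A$ by $\sum_Bg_{AB}\mathcal Z_B$ and fixes $\epsilon_{AB}$. A further congruence of each block by $\diag(\Gamma,\bar\Gamma)^{-1}$ gives the matrix $G$ of the primed data. The rank is unchanged, so \eqref{eq:T} is preserved.

\end{document}
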